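\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\RZ}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

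\title{A short proof of the minuscule intersection length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minuscule case of the arithmetic fundamental lemma was first proved by Rapoport--Terstiege--Zhang, who computed the local rings of an intersection in a unitary Rapoport--Zink space. Li--Zhu later simplified that computation. We give a shorter proof that uses neither windows nor Deligne--Lusztig varieties: the local ring is generated by an eigenvalue on the Lie algebra, and the only relation is a characteristic polynomial. A supplementary argument extends the result to all odd primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The arithmetic fundamental lemma}
W.~Zhang \cite{Zhang2012} formulated the \emph{arithmetic fundamental lemma} (AFL) as a local step towards the arithmetic Gan--Gross--Prasad conjectures \cite[\S 27]{GGP}. It expresses the derivative of an orbital integral as an intersection number on a product of unitary Rapoport--Zink spaces. Rapoport--Terstiege--Zhang \cite{RTZ} proved it for minuscule elements and large $p$ by determining every local ring of the intersection, and Li--Zhu \cite{LZ} found a simpler way to determine these rings. He--Li--Zhu \cite{HLZ} then obtained the sum of their lengths for all odd $p$, from the Lefschetz trace formula and the Deligne--Lusztig character formula. The AFL itself has since been proved by global methods \cite{Zhang2021,MZ,ZZhang}. These later works compute the total intersection number and do not describe the individual local rings.

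The purpose of this note is to read off the local rings directly from Grothendieck--Messing theory.

\subsection{The main results}
Throughout, $p$ is an odd prime, $k=\overline{\FF}_p$, $W=W(k)$, $E=\QQ_{p^2}$, and $\sigma$ denotes Frobenius. For $n\ge 2$, let $\RZ$ and $\MM$ be the unitary Rapoport--Zink spaces over $\Spf W$ of signatures $(1,n-1)$ and $(1,n-2)$, with the standard embedding $\delta:\MM\to\RZ$. The unitary group of a non-split Hermitian $E$-space $C$ of dimension $n$ acts on $\RZ$, and $\delta$ corresponds to a vector $u\in C$ of norm $1$ (see \S\ref{sec:RZ}). For $g\in\UU(C)$, the intersection that occurs in the AFL is $\delta(\MM)\cap\RZ^g$, where $\RZ^g$ is the fixed locus of $g$.

Call an $\oo_E$-lattice $L\subseteq C$ of rank $n$ \emph{minuscule} if $pL^\vee\subseteq L\subseteq L^\vee$. An element $g$ is \emph{regular semisimple and minuscule} if
$$L(g):=\oo_E u+\oo_E gu+\cdots+\oo_E g^{n-1}u$$
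is such a lattice. Suppose that this holds and that $\delta(\MM)\cap\RZ^g$ is nonempty. Then $g$ acts on the $\FF_{p^2}$-vector space $L(g)^\vee/L(g)$, with characteristic polynomial $P$, say. For a monic $h\in k[T]$ with $h(0)\neq0$, let $h^*$ be the monic polynomial obtained by replacing each root $\mu$ by $\mu^{-p}$. Exactly one monic irreducible $Q\in\FF_{p^2}[T]$ satisfies $Q=Q^*$ and has odd multiplicity $m(Q)$ in $P$. (These facts are reproved in \S\ref{subsec:eigenvalue}.) Put
$$c:=\frac{m(Q)+1}{2}.$$

\begin{thmA}[{\cite[Theorem 9.5]{RTZ}, \cite[Theorem A]{LZ}}]
Let $g$ be regular semisimple and minuscule, and let $x$ be a $k$-point of $\delta(\MM)\cap\RZ^g$. If $p>c$, then the complete local ring of $\delta(\MM)\cap\RZ^g$ at $x$ is isomorphic to $k[\eps]/(\eps^c)$. In particular its $W$-length is $c$.
\end{thmA}

The earlier proofs of Theorem A pass through the following statement. Ours does not, but the same tools prove it in a few lines.

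\begin{thmB}[{\cite[Theorems 9.4, 10.1]{RTZ}, \cite[Theorem B]{LZ}}]
If $\mathbf v=(v_1,\ldots,v_n)$ spans a minuscule lattice in $C$, then the special cycle $\cZ(\mathbf v)\subseteq\RZ$ is a smooth, and hence reduced, $k$-scheme.
\end{thmB}

The multiplicities at individual points for small $p$ were left open in \cite[\S 1]{RTZ}, \cite[\S 1.3]{LZ} and \cite[\S 1]{HLZ}. We determine them as a supplement.

\begin{thmC}
Theorem A holds without the hypothesis $p>c$.
\end{thmC}

\subsection{What is new in the proof}

\subsubsection{Theorem A}
The proof in \cite{LZ} first establishes Theorem B. Together with the results of Vollaard--Wedhorn \cite{VW}, this identifies the intersection with a fixed point scheme on a Deligne--Lusztig variety. That variety is compared with a projective space to order $p$, the fixed point equations are solved in coordinates, and a lemma in commutative algebra removes the truncation. The proof in \cite{HLZ} starts from the same identification.

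We replace these steps by two observations about the $p$-divisible group $X$ over the intersection. First, multiplication by $p$ on $X$ factors through a group of signature $(0,n)$. It therefore kills the rank one summand $\Lie(X)_0$ of the Lie algebra, so $p=0$ on the intersection. Second, deforming a point inside the intersection amounts to deforming $\Lie(X)_0$ as a quotient of a \emph{cyclic} module $k[T]/(\bar f)$, on which $T$ acts as $g$. A rank one quotient of this module is just a root of $\bar f$, and the root in question has multiplicity $c$.

\subsubsection{Theorem B}
In \cite{LZ}, one excludes $W/p^2$-points, compares tangent spaces with the dimension known from \cite{VW}, and applies a criterion from \cite{RTZ}. Here the first observation already gives $p=0$. Smoothness then comes down to the fact that a rank one quotient of a free module can always be lifted.

\subsubsection{Sources}
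Several ingredients come from earlier work, although we prove them in the form we need. The description of special cycles by hyperplanes in a crystal is in \cite[Proposition 3.5]{KR} and \cite[\S 3.1]{LZ}. The ideas of working modulo the $p$-th power of the maximal ideal, and of explaining $c$ by a single Jordan block acting on a projective space, are taken from \cite[\S 4]{LZ}. The use of cyclicity and the analysis of $P$ go back to \cite[\S\S 5, 8, 9]{RTZ}. The isogenies of \S\ref{subsec:isogenies}, and freeness statements like Lemma \ref{lem:free}, appear in \cite[\S 4]{VW}. Smoothness of related moduli spaces of isogenies is proved by Grothendieck--Messing theory in \cite[\S 4]{HTX} and \cite[\S 4]{LTXZZ}.

\subsection{Organization of the paper}
Definitions and standard facts are collected in \S\ref{sec:RZ}. The only results we quote are the basic properties of the moduli spaces, Dieudonn\'e theory, the Grothendieck--Messing theorem and the infinitesimal criterion for smoothness. Theorem B is proved in \S\ref{sec:cycles}, and Theorems A and C in \S\ref{sec:length}. The proof of Theorem A consists of \S\ref{subsec:local}, \S\ref{subsec:eigenvalue} and \S\ref{subsec:proofA}.

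\section{Background on unitary Rapoport--Zink spaces}\label{sec:RZ}

References for \S\ref{subsec:moduli} and \S\ref{subsec:special} are \cite{RZ}, \cite[\S\S 2, 3]{KR} and \cite[\S 2]{RTZ}.

\subsection{The moduli problem}\label{subsec:moduli}
Let $\phi_0$ and $\phi_1=\sigma\phi_0$ be the two embeddings $\oo_E\to W$. Every $\oo_E\otimes_{\ZZ_p}W$-module splits as $H=H_0\oplus H_1$, with $\oo_E$ acting on $H_i$ through $\phi_i$.

A point of $\RZ$, with values in a $W$-scheme on which $p$ is locally nilpotent, is an isomorphism class of the following data:
\begin{enumerate}
\item a $p$-divisible group $X$ of height $2n$ with an $\oo_E$-action, such that $\Lie(X)_0$ and $\Lie(X)_1$ have ranks $1$ and $n-1$;
\item a principal polarization of $X$ whose Rosati involution induces $\sigma$ on $\oo_E$;
\item an $\oo_E$-linear quasi-isogeny $\rho$, defined modulo $p$, from $X$ to a fixed supersingular such object $\XX$ over $k$, compatible with the polarizations.
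\end{enumerate}
One often allows a factor in $\ZZ_p^\times$ in (3); we remove it by rescaling the polarization. We use rigidity without comment: quasi-isogenies lift uniquely along nilpotent thickenings, and homomorphisms have at most one lift.

\subsection{Special cycles and fixed points}\label{subsec:special}
Let $\bar Y$ be the analogous object of signature $(0,1)$ over $W$. It has height $2$, and $\Lie(\bar Y)_0=0$. The Hermitian space $C$ is
$$C=\Hom_{\oo_E}(\bar Y_k,\XX)\otimes\QQ,\qquad \{v,w\}=w^\dagger\circ v\in\End_{\oo_E}(\bar Y_k)\otimes\QQ=E,$$
where $\dagger$ is the adjoint with respect to the polarizations. The group $\UU(C)$ is identified with the group of self-quasi-isogenies of $\XX$ respecting its structures, and it acts on $\RZ$ by $\rho\mapsto g\rho$. Thus a point lies in $\RZ^g$ exactly when $\rho^{-1}g\rho$ lifts to an automorphism of $X$. We denote this automorphism by $g$ as well.

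For a subset $\mathbf v\subseteq C$, the \emph{special cycle} $\cZ(\mathbf v)$ is the closed formal subscheme of $\RZ$ on which, for every $v\in\mathbf v$, the quasi-homomorphism $\rho^{-1}v$ lifts to a homomorphism $\bar Y\to X$, again denoted by $v$. It depends only on the $\oo_E$-span of $\mathbf v$. We have $\delta(X^\flat)=X^\flat\times\bar Y$, and $u$ is the inclusion of the second factor. As $u^\dagger u=1$, any lift of $u$ splits off $\bar Y$ as an orthogonal factor. Hence $\delta(\MM)=\cZ(u)$.

\subsection{Isogenies attached to a lattice}\label{subsec:isogenies}
For a lattice $L\subseteq C$, put $Y_L=L\otimes_{\oo_E}\bar Y\cong\bar Y^n$. Suppose that $p^rL^\vee\subseteq L\subseteq L^\vee$. Choose a basis $(v_i)$ of $L$, and let $(v_i^*)$ be the dual basis of $L^\vee$. Over $\cZ(L)$ there are $\oo_E$-linear homomorphisms
$$Y_L\xrightarrow{\ \alpha\ }X\xrightarrow{\ \alpha'\ }Y_{L^\vee},\qquad \alpha(v\otimes y)=v(y),\qquad \alpha'=\sum_i v_i^*\otimes v_i^\dagger.$$
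Since $\sum_i\{v,v_i\}v_i^*=v$, the composite $\alpha'\alpha$ is induced by the inclusion $L\subseteq L^\vee$. Let $\beta:X\to Y_L$ be $\alpha'$ followed by the map induced by $p^r:L^\vee\to L$. Then $\beta\alpha=p^r$. The heights of $X$ and $Y_L$ agree, so $\alpha$ is an isogeny and
\begin{equation}\label{eq:ab}
\beta\alpha=p^r,\qquad\alpha\beta=p^r.
\end{equation}

\subsection{Dieudonn\'e modules}\label{subsec:dieudonne}
Let $L$ be minuscule and let $x\in\cZ(L)(k)$. Write $M$ and $D$ for the covariant Dieudonn\'e modules of $X$ and $\bar Y_k$. Those of $Y_L$ and $Y_{L^\vee}$ are
$$B=L\otimes_{\oo_E}D,\qquad B'=L^\vee\otimes_{\oo_E}D,$$
and $\alpha,\alpha'$ give inclusions
$$pB'\subseteq B\subseteq M\subseteq B'.$$
The lattice $M$ is self-dual for the polarization form, which is given by
\begin{equation}\label{eq:pairing}
\langle v\otimes\xi,w\otimes\eta\rangle=\langle\{v,w\}\xi,\eta\rangle_D.
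\end{equation}
So $B'$ is the dual lattice of $B$. The form pairs degree $0$ with degree $1$, and hence $p\langle\cdot,\cdot\rangle\bmod p$ makes the $k$-vector spaces $B'_0/M_0$ and $M_1/B_1$ dual to each other.

The Verschiebung $V$ is injective, $\sigma^{-1}$-linear and of degree one, and its cokernel is the Lie algebra. The signature conditions therefore give
$$B_0=VB_1,\qquad M_0/VM_1=\Lie(X)_0\cong k.$$
Finally $D_0\cong W$, so we may identify $B_0\subseteq B_0'$ with $L\otimes_{\phi_0}W\subseteq L^\vee\otimes_{\phi_0}W$.

\subsection{Grothendieck--Messing theory}\label{subsec:GM}
By a \emph{thickening} $(S,I)$ we mean an Artinian local $k$-algebra $S$ with residue field $k$, together with an ideal $I$ such that $I^p=0$. We write $\mm_S$ for the maximal ideal. The formulas $\gamma_i(a)=a^i/i!$ for $i<p$ and $\gamma_i(a)=0$ for $i\ge p$ define nilpotent divided powers on $I$. Every ring homomorphism of pairs $(S,I)\to(S',I')$ respects them.

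For a $p$-divisible group $X$ over $S/I$, the covariant Dieudonn\'e crystal gives a finite free $S$-module $\DD(X)(S)$. It is functorial in $X$ and compatible with duality and base change, and for $S=k$ it is the Dieudonn\'e module modulo $p$. The Hodge filtration is the kernel of the natural surjection $\DD(X)(S/I)\to\Lie(X)$.

The Grothendieck--Messing theorem \cite[Chapter V, Theorem 1.6]{Messing} states that lifts of $X$ to $S$ correspond to direct summands $\Fil\subseteq\DD(X)(S)$ lifting the Hodge filtration, and that a homomorphism lifts if and only if it respects these summands.

\section{Minuscule special cycles}\label{sec:cycles}

\subsection{Local structure}\label{subsec:local}

\begin{lem}\label{lem:p}
If $p^rL^\vee\subseteq L\subseteq L^\vee$, then $p^r=0$ on $\cZ(L)$.
\end{lem}

\begin{proof}
By (\ref{eq:ab}), multiplication by $p^r$ on the line bundle $\Lie(X)_0$ factors through $\Lie(Y_L)_0=0$.
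\end{proof}

We need only $r=1$. The statement for general $r$ was conjectured in the introduction of \cite{RTZ}.

From now on $L$ is minuscule and $r=1$. Let $(S,I)$ be a thickening, and let $y\in\cZ(L)(S/I)$, with $p$-divisible group $X$. The group $Y_L$ over $S$ comes from $k$ by base change. Hence $\DD(Y_L)(S)=B\otimes_WS$, with Hodge filtration $B_0\otimes_WS$. Put
$$H=\DD(X)(S),\qquad U=\coker(\alpha:B\otimes_WS\to H)=U_0\oplus U_1.$$
Since $\Lie(Y_L)_0=0$, the $S/I$-module $\Lie(X)_0$ is a quotient of $U_0/IU_0$.

\begin{prop}\label{prop:lifts}
\leavevmode
\begin{enumerate}
\item The lifts of $y$ to $\cZ(L)(S)$ correspond, compatibly with base change, to the quotients of $U_0$ that are free of rank one over $S$ and lift the quotient $\Lie(X)_0$.
\item Suppose that $g\in\UU(C)$ stabilizes $L$ and fixes $y$, so that $g$ acts on $U$. Then a lift is fixed by $g$ if and only if the kernel of the corresponding quotient is $g$-stable.
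\end{enumerate}
\end{prop}

\begin{proof}
By \S\ref{subsec:GM}, a lift of $y$ to $\RZ(S)$ is a Lagrangian summand $\Fil=\Fil_0\oplus\Fil_1$ of $H$ lifting the Hodge filtration. The modules $H_0$ and $H_1$ are isotropic and dual to each other. So $\Fil_0$ may be any lift of the degree $0$ part of the Hodge filtration, and $\Fil_1$ must be its annihilator. Equivalently, we choose a free rank one quotient $H_0/\Fil_0$ lifting $\Lie(X)_0$.

The lift lies in $\cZ(L)$ if and only if $\alpha$ lifts. This means that $\alpha(B_0\otimes_W S)\subseteq\Fil_0$, that is, that $H_0/\Fil_0$ is a quotient of $U_0$. The lift is fixed by $g$ if and only if $g\Fil=\Fil$. As $g$ preserves the pairing, it suffices to test this on $\Fil_0$.
\end{proof}

\subsection{Proof of Theorem B}\label{subsec:proofB}

\begin{lem}\label{lem:free}
The $S$-modules $U_0$ and $U_1$ are free.
\end{lem}

\begin{proof}
We have $\beta\alpha=p=0$ on $B\otimes_WS$, so $\beta$ induces a map $U_i\to B_i\otimes_WS$. Modulo $\mm_S$ this is the map $p:M_i/B_i\to B_i/pB_i$, which is injective. Lift a basis of $M_i/B_i$ to obtain a surjection $S^j\to U_i$. The composite $S^j\to B_i\otimes_WS$ is a map of finite free modules that is injective modulo $\mm_S$, so it is injective. Therefore $S^j\cong U_i$.
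\end{proof}

\begin{proof}[Proof of Theorem B]
Let $L$ be the span of $\mathbf v$. By Lemma \ref{lem:p}, $\cZ(L)$ is a closed formal subscheme of $\RZ\otimes_Wk$. On it we have $p\rho=(\rho\alpha)\beta$, where $\rho\alpha:Y_L\to\XX$ is the constant quasi-isogeny $v\otimes y\mapsto v(y)$. So $p^N\rho$ is an isogeny for some $N$ depending only on $L$. The locus in $\RZ\otimes_Wk$ where $p^N\rho$ is an isogeny is a projective $k$-scheme, as the kernel of $p^N\rho$ determines a point of a Grassmannian (see the proof of \cite[Theorem 2.16]{RZ}). Hence $\cZ(L)$ is a $k$-scheme of finite type.

Let $(S,I)$ be a thickening and let $y\in\cZ(L)(S/I)$. By Lemma \ref{lem:free}, the surjection $U_0\to\Lie(X)_0\cong S/I$ lifts to a surjection $U_0\to S$. So $y$ lifts to $\cZ(L)(S)$ by Proposition \ref{prop:lifts}. The infinitesimal criterion \cite[17.14.2]{EGA} now shows that $\cZ(L)$ is smooth.
\end{proof}

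\section{The local rings of the intersection}\label{sec:length}

\subsection{The eigenvalue on the Lie algebra}\label{subsec:eigenvalue}
Let $g$ be regular semisimple and minuscule, put $L=L(g)$, and fix a $k$-point $x$ of $\delta(\MM)\cap\RZ^g$, with $p$-divisible group $X$. The element $g$ stabilizes the lattice $\Hom_{\oo_E}(\bar Y_k,X)\subseteq C$. Its characteristic polynomial thus has integral coefficients and unit constant term, and Cayley--Hamilton gives $gL=L$. Wherever $u$ and $g$ lift, so does each $g^iu$. Therefore
$$\delta(\MM)\cap\RZ^g=\cZ(L)\cap\RZ^g.$$

We use the notation of \S\ref{subsec:dieudonne} at $x$. Let $\bar f$ be the characteristic polynomial of $g$ on $M_0/B_0$, and let $\lambda\in k^\times$ be the eigenvalue of $g$ on the quotient $\Lie(X)_0=M_0/VM_1$.

\begin{lem}\label{lem:c}
With $T$ acting as $g$, we have $M_0/B_0\cong k[T]/(\bar f)$. The multiplicity of $\lambda$ as a root of $\bar f$ is $c$.
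\end{lem}

\begin{proof}
Multiplication by $p$ embeds $M_0/B_0$ in $B_0/pB_0=L\otimes_{\phi_0} k$, which is generated by $u$ over $k[T]$. A submodule of a cyclic $k[T]$-module is cyclic, and the first assertion follows.

Now consider the chain
$$B_0=VB_1\subseteq VM_1\subseteq M_0\subseteq B_0'.$$
Let $h$ be the characteristic polynomial of $g$ on $VM_1/VB_1$. As $V$ is $\sigma^{-1}$-linear and commutes with $g$, the eigenvalues of $g$ on $M_1/B_1$ are the $p$-th powers of the roots of $h$. On the dual space $B_0'/M_0$, the characteristic polynomial is therefore $h^*$. Hence
$$\bar f=(T-\lambda)h,\qquad P=(T-\lambda)hh^*.$$

It remains to count roots. Let $(\mu_j)_{j\in\ZZ/s}$ be an orbit of length $s$ of the permutation $\mu\mapsto\mu^{-p}$ of $k^\times$, with $\mu_j=\mu_{j-1}^{-p}$. The square of this permutation is the Frobenius over $\FF_{p^2}$, so the orbits of odd length are exactly the sets of roots of the monic irreducible $Q\in\FF_{p^2}[T]$ with $Q=Q^*$. Since $g$ preserves the perfect Hermitian form $p\{\cdot,\cdot\}\bmod p$ on $L^\vee/L$, we have $P=P^*$. So all the $\mu_j$ have the same multiplicity $m$ in $P$. If $a_j$ is the multiplicity of $\mu_j$ in $h$, then
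$$m=a_j+a_{j-1}+\begin{cases}1&\text{if }\mu_j=\lambda,\\0&\text{otherwise.}\end{cases}$$
Summing over $j$ shows that $sm$ is odd if and only if the orbit contains $\lambda$. Thus the polynomial $Q$ of the introduction exists, is unique, and has $\lambda$ as a root. Index its orbit so that $\mu_0=\mu_s=\lambda$. As $s$ is odd, the alternating sum over $j=1,\ldots,s$ gives $m(Q)=2a_0+1$. So $\lambda$ has multiplicity $a_0+1=c$ in $\bar f$.
\end{proof}

\subsection{Proof of Theorem A}\label{subsec:proofA}
Let $(R,\mm)$ be the complete local ring of $\cZ(L)\cap\RZ^g$ at $x$. It is Noetherian, and it is a $k$-algebra by Lemma \ref{lem:p}.

Let $S$ be an Artinian local $k$-algebra with residue field $k$ and $\mm_S^p=0$. Apply Proposition \ref{prop:lifts} to the thickening $(S,\mm_S)$ and the point $y=x$. Base change along $k\to S$ and Lemma \ref{lem:c} give
$$U_0=(M_0/B_0)\otimes_kS=S[T]/(\bar f).$$
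The $S[T]$-module quotients of $U_0$ that are free of rank one over $S$ are the $S[T]/(T-t)$, for $t\in S$ with $\bar f(t)=0$. Such a quotient lifts $\Lie(X)_0$ if and only if $t\equiv\lambda\bmod\mm_S$. By Lemma \ref{lem:c} again, we obtain
$$\Hom_k(R,S)=\{t\in\lambda+\mm_S:\ (t-\lambda)^c=0\},$$
functorially in $S$. By Yoneda's lemma,
\begin{equation}\label{eq:truncated}
R/\mm^p\cong k[\eps]/(\eps^c,\eps^p),
\end{equation}
where $\lambda+\eps$ is the eigenvalue of $g$ on $\Lie(X)_0$ over $R/\mm^p$.

If $c<p$, this gives $\mm^c\subseteq\mm^p\subseteq\mm^{c+1}$. Then $\mm^c=0$ by Nakayama's lemma, and $R=R/\mm^p\cong k[\eps]/(\eps^c)$. \qed

\subsection{Small primes}\label{subsec:small}
We now prove Theorem C, so assume $c\ge p$. By (\ref{eq:truncated}), we have $R=k[[\eps]]/(\eps^e)$ for some $e$ with $p\le e\le\infty$, where $\lambda+\eps$ is the eigenvalue of $g$ on $\Lie(X)_0$ and $\eps^\infty=0$. We must show that $e=c$. Put
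$$\nu=\min(e,c)\ge p,\qquad S=k[\eps]/(\eps^{\nu+1}),\qquad I=(\eps^\nu).$$
Let $y$ be the point given by the projection $R\to S/I$, and let $X,H,U$ be attached to $y$ as in \S\ref{subsec:local}. By Lemma \ref{lem:free}, $g$ has characteristic polynomials $f,f_1\in S[T]$ on $U_0,U_1$. The polynomial $f$ lifts $\bar f$, and $U_0\cong S[T]/(f)$ by Lemma \ref{lem:c} and Nakayama's lemma.

We no longer know that $f=\bar f$. The next two lemmas show that the difference is too small to matter. Write $f^\sigma$ for the polynomial obtained by raising the coefficients of $f$ to the $p$-th power.

\begin{lem}\label{lem:identity}
There is an element $\tau\in\lambda^p+\eps^2S$ such that
$$f(T)\cdot T^{\deg f}f^\sigma(1/T)\in S^\times\cdot(1-\tau T)P(T).$$
\end{lem}

\begin{proof}
We carry out over $S$ the factorization of $P$ in Lemma \ref{lem:c}. The relative Frobenius $X\to X^{(p)}$ commutes with $\oo_E$, $\alpha$ and $g$. By base change along $\sigma:(S,I)\to(S,I)$, we have $\DD(X^{(p)})(S)=S\otimes_{\sigma,S}H$, whose degree $1$ part is $S\otimes_{\sigma,S}H_0$. So we get a $g$-equivariant map of free modules
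$$U_1\longrightarrow S\otimes_{\sigma,S}U_0.$$
Modulo $\mm_S$ it is the linearization of $V:M_1/B_1\to M_0/B_0$, which is injective with one-dimensional cokernel. The map is therefore injective, with cokernel free of rank one. If $\tau$ is the eigenvalue of $g$ on this cokernel, then
\begin{equation}\label{eq:frob}
f^\sigma=(T-\tau)f_1.
\end{equation}
The relative Frobenius is zero on Lie algebras, so the cokernel surjects onto the Frobenius twist of $\Lie(X)_0$. Hence $\tau\equiv(\lambda+\eps)^p\bmod I$, and in particular $\tau\equiv\lambda^p\bmod\eps^2$.

Next, the $k$-vector space $\Omega=B'/B$ carries the perfect $g$-invariant pairing $[\xi,\eta]=\langle\xi,p\eta\rangle\bmod p$, and $\alpha'$ induces a $g$-equivariant map $U\to\Omega\otimes_kS$. By its definition, $\alpha'$ is adjoint to $\alpha$ for the pairing (\ref{eq:pairing}) between $B'$ and $B$. So for $\xi,\eta\in H$ we have
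$$[\alpha'\xi,\alpha'\eta]=\langle\alpha'\xi,\beta\eta\rangle=\langle\xi,\alpha\beta\eta\rangle=p\langle\xi,\eta\rangle=0.$$
We obtain a $g$-equivariant complex of finite free $S$-modules
$$0\longrightarrow U_0\longrightarrow\Omega_0\otimes_kS\longrightarrow\Hom_S(U_1,S)\longrightarrow0,$$
where $g$ acts on the last term by the inverse transpose. It is exact modulo $\mm_S$ by \S\ref{subsec:dieudonne}, and hence exact. Thus $P(T)$ is a unit multiple of $f(T)\cdot T^{\deg f_1}f_1(1/T)$. Multiply by $1-\tau T$ and use (\ref{eq:frob}).
\end{proof}

\begin{lem}\label{lem:value}
For every $t\in\lambda+\eps+I$, the value $f(t)$ is a unit multiple of $\eps^c$.
\end{lem}

\begin{proof}
Let $A=S\otimes_kk(T)$, and let $\theta$ be the ring endomorphism of $A$ that is $\sigma$ on $S$ and sends $T$ to $1/T$. Let $\Gamma\subseteq A^\times$ be the subgroup generated by $S^\times$ and the fractions
\begin{equation}\label{eq:fractions}
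\frac{T-\mu'}{T-\mu}=1+\frac{\mu-\mu'}{T-\mu},\qquad\mu\in k^\times,\quad\mu'\in\mu+\eps^2S.
\end{equation}
Up to a factor in $S^\times$, the map $\theta$ replaces $\mu,\mu'$ by their $(-p)$-th powers. So $\theta(\Gamma)\subseteq\Gamma$.

Put $\varphi=f/\bar f\in1+\eps A$. Dividing the identity of Lemma \ref{lem:identity} by its reduction modulo $\eps$ gives
$$\varphi\,\theta(\varphi)\in S^\times\cdot\frac{T-\tau^{-1}}{T-\lambda^{-p}}\subseteq\Gamma.$$
Hence $\theta^j(\varphi)\theta^{j+1}(\varphi)\in\Gamma$ for all $j\ge0$. Since $\theta(\eps)=\eps^p$, we have $\theta^j(\varphi)=1$ for large $j$. Descending induction on $j$ shows that $\varphi\in\Gamma$.

Now expand in $Z=T-\lambda$, so that $A\subseteq S((Z))$, and give the monomial $\eps^iZ^j$ degree $i+j$. The series of the form $1+(\text{terms of positive degree})$ form a group under multiplication. This group contains the fractions (\ref{eq:fractions}), because $1/(T-\mu)\in Z^{-1}k[[Z]]$. By Lemma \ref{lem:c}, it also contains a constant multiple of $\bar f/Z^c$. Therefore, up to a factor in $S^\times$,
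$$f=\bar f\varphi=Z^c+(\text{terms of degree}>c).$$
No negative power of $Z$ occurs, since $f$ is a polynomial. We may thus substitute $Z=t-\lambda$, which is a unit multiple of $\eps$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
We ask whether $y$ lifts to an $S$-point of $\cZ(L)\cap\RZ^g$. A lift $R\to S$ must send $\eps$ to a generator of $\mm_S$, so one exists if and only if $\nu<e$. On the other hand, by Proposition \ref{prop:lifts} and the isomorphism $U_0\cong S[T]/(f)$, the lifts correspond to the roots of $f$ in $\lambda+\eps+I$. By Lemma \ref{lem:value}, such a root exists if and only if $\nu<c$. The conditions $\nu<e$ and $\nu<c$ are therefore equivalent. They cannot both hold, as $\nu=\min(e,c)$. So both fail, and $e=\nu=c$.
\end{proof}

\end{document}
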